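# Subthreshold pair production in short laser pulses at arbitrary intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $e^+e^-$ pair production by a probe photon in a short plane-wave pulse far below threshold, together with the crossed process of hard-photon emission. For analytic pulses of any intensity, duration and polarization, we prove that the suppression exponent is the max–min value of one explicit real function. A maximum principle then shows that this exponent is always strictly smaller than that of a constant crossed field with the same peak strength. For a circularly polarized hyperbolic secant pulse we obtain the probability, including its prefactor, from the multi-photon to the tunnelling regime. The envelope remains important at large intensities.

## 1 Introduction

High laser intensities are reached in short pulses, and the available probe photons usually lie far below the two-photon threshold for pair production [1]. The classic calculations [2] treat the laser as an infinite wave train, the infinite pulse approximation (IPA). Titov, Kämpfer, Hosaka and Takabe [3] studied finite pulses with the dimensionless potential $\mathbf a=|e|\mathbf A/M_e$,

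$$\mathbf a(\phi)=\xi f(\phi)\big(\cos(\phi+\tilde\phi),\,\sin(\phi+\tilde\phi)\big),\qquad \phi=k\cdot x. \tag{1}$$

They used the hyperbolic secant (hs) and symmetrized Fermi (sF) envelopes

$$f_{\rm hs}=\frac1{\cosh(\phi/\Delta)},\qquad f_{\rm sF}=\frac{\cosh(\Delta/b)+1}{\cosh(\Delta/b)+\cosh(\phi/b)},\qquad \Delta=\pi N. \tag{2}$$

For a probe photon of momentum $k'$, the subthreshold region is $\zeta=2M_e^2/(k\cdot k')>1$. At $\xi\ll1$ they found a strong enhancement over the IPA, governed by the Fourier transform of $f$. At $1\ll\xi\ll\zeta$ they obtained a rate independent of the envelope. Multiplied by the centre-of-mass duration of the phase interval $2\Delta$, it gives the probability

$$P_0=\frac38\sqrt{\frac32}\,\alpha\Delta\xi\,\exp\Big[-\frac{4\zeta}{3\xi}\Big(1-\frac1{15\xi^2}\Big)\Big]. \tag{3}$$

Later work has clarified bandwidth effects [4] and added derivative corrections to the locally constant field approximation (LCFA) [5]. The closest results to ours are those of Dinu and Torgrimsson [6,7] and of Degli Esposti and Torgrimsson [8]. They gave saddle-point formulas at $\xi\sim1$ for several field shapes, using Kibble's effective mass [9] at complex phase or worldline instantons. For vacuum pair production, Dunne and Schubert [10] observed in solvable examples that time dependence enhances the yield. To our knowledge, neither a proven rule selecting the Breit-Wheeler exponent of a general pulse nor an enhancement inequality for all pulses has been given.

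We establish both for the exponent of the total probability $P$,

$$\Gamma=\liminf_{\zeta\to\infty}\big(-\zeta^{-1}\ln P\big). \tag{4}$$

The pulse is fixed in this limit. We allow any nonzero two-component potential with the following properties:

- It is meromorphic in $z=x+iy$, and real and regular on the real axis.
- It is $O(|x|^{-2})$ at large $|x|$ in every horizontal strip.
- At a pole of $\mathbf a$ of order $n$, the square $\mathbf a^2$ has a pole of order $2n$.

This includes (1) with hs, sF or Gaussian envelopes. For complex vectors, $\mathbf a^2=\mathbf a\cdot\mathbf a$ and $|\mathbf a|^2=\mathbf a\cdot\bar{\mathbf a}$. The peak field is $E=\max_{\phi\in\mathbb R}|\mathbf a'(\phi)|$. The carrier phase in (1) only rotates the field, so we set $\tilde\phi=0$.

Sect. 2 treats pair production. Its main results are the exponent (16), the inequality (19) and the hs probability (26). Sect. 3 treats Compton scattering, and Sect. 4 is a summary.

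## 2 Pair production in a pulse of finite length

We work to first order in $\alpha$ in the Furry picture, with an unpolarized probe. For a scaled transverse momentum $\mathbf r\in\mathbb R^2$ define

$$Q_{\mathbf r}=1+(\mathbf r-\mathbf a)^2,\quad \psi_{\mathbf r}(z)=\int_0^zQ_{\mathbf r}\,d\phi,\quad g_0=1-\frac{Q_{\mathbf r}}{1+r^2},\quad \mathbf g=\mathbf r g_0-\mathbf a, \tag{5}$$

$$(I_0,\mathbf I)=\int_{-\infty}^\infty d\phi\,(g_0,\mathbf g)\,e^{i\lambda\psi_{\mathbf r}},\qquad w_0(\lambda)=\int d^2r\,|I_0|^2,\qquad w_1(\lambda)=\int d^2r\,|\mathbf I|^2. \tag{6}$$

The probability is

$$P=\frac{\alpha\zeta^2}{8\pi^2}\int_1^\infty\frac{du}{\sqrt{u(u-1)}}\,\big[2u\,w_0(\zeta u)+(2u-1)\,w_1(\zeta u)\big]. \tag{7}$$

This is Eq. (1) of [4]. We have replaced the light-front fraction $t$ by $u=1/[4t(1-t)]$ and used $\mathbf a^2=2\mathbf r\cdot\mathbf a-(1+r^2)g_0$ to write the integrand as a sum of squares.

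For $y>0$, completing the square in $\mathbf r$ gives

$$2\,{\rm Im}\,\psi_{\mathbf r}(z)=S(x,y)+2y\,|\mathbf r-\mathbf m|^2, \tag{8}$$

$$\mathbf m=\frac1y\,{\rm Im}\int_0^z\mathbf a\,d\phi,\qquad S=2y(1-|\mathbf m|^2)+2\,{\rm Im}\int_0^z\mathbf a^2d\phi. \tag{9}$$

Around poles these functions are defined by continuation. Below the poles, $\mathbf m$ is the mean of $\mathbf a$ over the segment $[\bar z,z]$, and $S/2y$ is the squared Kibble mass of that segment:

$$S=2y+\frac1{4y}\int_{-y}^y\!\int_{-y}^y ds\,ds'\,[\mathbf a(x+is)-\mathbf a(x+is')]^2\equiv2y-\frac23y^3\,\mathcal E(x,y). \tag{10}$$

We use the last expression to define $\mathcal E$ everywhere. Near the real axis $\mathcal E$ is real-analytic and even in $y$, with $\mathcal E(x,0)=|\mathbf a'(x)|^2$.

Put $\mathbf p=\mathbf m-\mathbf a(z)$. Then

$$S_y+iS_x=2(1+\mathbf p^2)=2Q_{\mathbf m}(z),\qquad S_{xx}+S_{yy}=-\frac{4|\mathbf p|^2}y. \tag{11}$$

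The first identity follows by differentiating (8) at fixed $\mathbf r$ and setting $\mathbf r=\mathbf m$. For the second, $y\mathbf m$ is harmonic with gradient $({\rm Im}\,\mathbf a,{\rm Re}\,\mathbf a)$. Hence $\nabla^2(y|\mathbf m|^2)=2y|\nabla\mathbf m|^2=2|\mathbf p|^2/y$, and the other terms of $S$ are harmonic.

### 2.1 The exponent at arbitrary field intensity

By a *contour* $\gamma$ we mean a smooth curve in $y>0$ into which the real axis can be deformed by bounded displacements without meeting a pole. Both ends are required to be asymptotically horizontal at positive height.

**Every contour bounds the probability.** Suppose $S\ge c>0$ on $\gamma$. By (10), any sufficiently low horizontal line has this property for some $c$. Both $|g_0|$ and $|\mathbf g|$ are at most $G=3|\mathbf a|+|\mathbf a|^2$, which is integrable on $\gamma$. We move the integrals (6) to $\gamma$ and apply the Cauchy–Schwarz inequality and (8):

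$$w_{0,1}(\lambda)\le\int_\gamma G\,|dz|\;\int_\gamma\frac{\pi G}{2\lambda y}e^{-\lambda S}|dz|=O(\lambda^{-1}e^{-c\lambda}). \tag{12}$$

Therefore $\Gamma\ge c$.

For the converse, fix $0<c<c_1<\Gamma$. We shall construct a contour on which $S=c$.

**Decay of the probability implies analyticity.** Eq. (7) gives $P\ge(\alpha\zeta/4\pi^2)\int_\zeta^\infty w_0\,d\lambda$, so

$$\int_1^\infty e^{c_1\lambda}w_0(\lambda)\,d\lambda<\infty. \tag{13}$$

The amplitude $I_0$ is bounded and satisfies $I_0(-\lambda)=\overline{I_0(\lambda)}$. Thus $D(\mathbf r)^2=\int_{\mathbb R}e^{c_1|\lambda|}|I_0|^2d\lambda$ is locally integrable in $\mathbf r$.

Let $Z_{\mathbf r}(\psi)$ be the inverse of $\psi_{\mathbf r}$ on the real axis. Changing variables in (6) shows that $I_0$ is the Fourier transform of $Z'_{\mathbf r}-1/(1+r^2)$. As in the Paley–Wiener theorem, Fourier inversion and Cauchy–Schwarz give, for $j\ge1$ and almost every $\mathbf r$,

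$$|Z_{\mathbf r}^{(j+1)}|\le\frac{D(\mathbf r)}{2\pi}\Big[\frac{2(2j)!}{c_1^{2j+1}}\Big]^{1/2}\le{\rm const}\cdot D(\mathbf r)\,j!\,(2/c_1)^j .$$

We need such a bound for every $\mathbf r$. At $\psi=\psi_{\mathbf r}(x)$, induction gives

$$Z_{\mathbf r}^{(j+1)}=(Q_{\mathbf r}^{-1}\partial_x)^jQ_{\mathbf r}^{-1}=T_j/Q_{\mathbf r}^{2j+1},$$

where $T_j$ is a polynomial in $\mathbf r$ of degree at most $2j$. On a square of side $\ell$, expansion in Legendre polynomials gives Nikolskii's inequality $\sup|T_j|\le(2j+1)^2\ell^{-1}\|T_j\|_{L^2}$. Since also $|\nabla_{\mathbf r}\ln Q_{\mathbf r}|\le1$, we obtain

$$|Z_{\mathbf r}^{(j+1)}(\psi)|\le{\rm const}\cdot(2j+1)^2e^{\sqrt2\ell(2j+1)}\,j!\,(2/c_1)^j \tag{14}$$

for all real $\psi$ and all $\mathbf r$ in the square.

Choose $\ell$ so that $c_1e^{-2\sqrt2\ell}>c$. Taylor's series then continues every $Z_{\mathbf r}$ holomorphically to a neighbourhood of the strip $0\le2\,{\rm Im}\,\psi\le c$. The continuation is jointly continuous in $(\mathbf r,\psi)$, and $|Z'_{\mathbf r}|\le K(R)$ for $r\le R$. It has three further properties.

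(a) *It avoids the poles, and $|Q_{\mathbf r}(Z_{\mathbf r})|\ge1/K$.* The identity $Z'_{\mathbf r}Q_{\mathbf r}(Z_{\mathbf r})=1$ persists in the strip. If $Z_{\mathbf r}$ reached a pole of order $n$ with multiplicity $j$, its left side would have a pole of order $2nj-j+1$.

(b) *If ${\rm Im}\,\psi>0$, then ${\rm Im}\,Z_{\mathbf r}>0$.* If $Z_{\mathbf r}$ were real at one point of a horizontal line, uniqueness for $Z'=1/Q_{\mathbf r}(Z)$ would make it real on the whole line. But the decay of $\mathbf a$ gives ${\rm Im}\,Z_{\mathbf r}\to{\rm Im}\,\psi/(1+r^2)>0$ as ${\rm Re}\,\psi\to\infty$.

(c) *If $R$ is large enough, then $|\mathbf m(Z_{\mathbf r})|<R$ for $r=R$.* Take a pole-free strip around the real axis in which $|\mathbf a|\le A$. For large $R>A$ we have $|Q_{\mathbf r}|\ge R^2/2$ there. Hence $Z_{\mathbf r}$ stays within $c/R^2$ of the real axis, where $|\mathbf m|\le A$.

We fix such an $R$ and the corresponding $K$.

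**Construction of the contour.** From each real point $x_0$ follow the line of steepest ascent of $S$,

$$\frac{dz}{d\tau}=\frac{i}{2Q_{\mathbf m}(z)},\qquad z(0)=x_0. \tag{15}$$

By (11), $S=\tau$ along it. Put $\mathbf r(\tau)=\mathbf m(z(\tau))$ and $\psi(\tau)=\psi_{\mathbf r(\tau)}(z(\tau))$, so that $2\,{\rm Im}\,\psi=\tau$.

While the solution exists and $\tau\le c$, we have $z=Z_{\mathbf r}(\psi)$, with matching branches of the integrals (9). Indeed, this holds initially, is a closed condition by continuity, and is an open condition because $\psi_{\mathbf r}$ is locally invertible.

By (c), $r(\tau)$ never reaches $R$. By (a), $|dz/d\tau|\le K/2$. Since $|Z_{\mathbf r}({\rm Re}\,\psi)-z|\le Kc/2$, the quantity ${\rm Re}\,\psi$ is also bounded. Thus $(\mathbf r,\psi)$ stays in a compact set. By (a) and (b), the solution cannot approach a pole or a zero of $Q_{\mathbf m}$, or return to the real axis. It therefore exists up to $\tau=c$.

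The flow is transverse to the real axis, so $(x_0,\tau)\mapsto z$ is a local diffeomorphism on $\Omega_c=\mathbb R\times[0,c]$, with $|z-x_0|\le Kc/2$. At large $|x_0|$ we have $\nabla S\to(0,2)$. The edge $\tau=c$ is therefore a contour with $S=c$. Together with (12), this proves

$$\boxed{\ \Gamma=\sup_\gamma\,\inf_{z\in\gamma}S(z)\ } \tag{16}$$

Thus $\Gamma$ is the height of the lowest mountain pass of $S$ leading away from the real axis.

The construction also gives a useful upper bound. If a path starts on the real axis, continues in $y>0$ and ends at a pole, then

$$\Gamma\le\sup_{\rm path}S. \tag{17}$$

Otherwise, choose $c$ between the two sides. The path lifts to $\Omega_c$ and can leave through neither edge. Its lift stays in a compact rectangle whose image contains no pole, a contradiction.

### 2.2 Comparison with a constant crossed field

Let $V=2y-S=\frac23y^3\mathcal E$. Eq. (11) gives

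$$V_y=2|{\rm Im}\,\mathbf p|^2-2|{\rm Re}\,\mathbf p|^2,\qquad \nabla^2V=\frac4y\big(|{\rm Im}\,\mathbf p|^2+|{\rm Re}\,\mathbf p|^2\big).$$

Hence $\nabla^2V-2V_y/y=8|{\rm Re}\,\mathbf p|^2/y$, or

$$\mathcal E_{xx}+\mathcal E_{yy}+\frac4y\,\mathcal E_y=\frac{12}{y^4}\,|{\rm Re}\,\mathbf p|^2\ge0. \tag{18}$$

As in axially symmetric potential theory [11], we regard $y$ as the radius in $\mathbb R^5$. The left side is then the Laplacian in $\mathbb R^6$. Thus $\mathcal E$ is subharmonic, and the points of the real axis are interior points.

Consider $\mathcal E$ on $\Omega_c$ for $0<c<\Gamma$. It tends to zero as $|x_0|\to\infty$, by (10), and takes the value $E^2$ on the real axis. It therefore has a positive maximum $E_c^2$. The strong maximum principle excludes a maximum at $\tau<c$, including $\tau=0$. Hence $E_c>E$, and the maximum lies on the edge $S=c$. At that point

$$c=2y-\tfrac23E_c^2y^3\le\max_{y>0}\big(2y-\tfrac23E_c^2y^3\big)=\frac4{3E_c}.$$

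The strips are nested, so $E_c$ does not decrease with $c$. Fixing $c_0\in(0,\Gamma)$ and letting $c\to\Gamma$ gives $\Gamma\le4/(3E_{c_0})$. Consequently, for every pulse,

$$\boxed{\ \Gamma<\frac4{3E}\ } \tag{19}$$

In terms of the peak quantum parameter $\chi=2E/\zeta$, this reads $\zeta\Gamma<8/(3\chi)$. The right side is the constant-field exponent [2], which is also the exponent of the LCFA. Therefore

$$\limsup_{\zeta\to\infty}\zeta^{-1}\ln(P/P_{\rm LCFA})>0$$

at every intensity, shape and polarization. Sect. 2.6 shows that the constant $4/3$ cannot be lowered.

### 2.3 The pre-exponential factor

Suppose that on some contour $S$ has a minimum $S_*>0$, lower than its limits at the ends and attained at finitely many points $z_j$. Suppose also that $\nabla S(z_j)=0$, that the minima along the contour are nondegenerate, and that the vectors $\mathbf m(z_j)$ are distinct.

Write $w_{0,1}$ as integrals over $z,z'\in\gamma$ and $\mathbf r$ with weight $e^{-\lambda\Phi}$, where $\Phi=-i[\psi_{\mathbf r}(z)-\overline{\psi_{\mathbf r}(z')}]$. By (8),

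$${\rm Re}\,\Phi=\tfrac12[S(z)+S(z')]+y|\mathbf r-\mathbf m(z)|^2+y'|\mathbf r-\mathbf m(z')|^2 .$$

This is minimal exactly at $z=z'=z_j$, $\mathbf r=\mathbf m(z_j)$, and its Hessian there is positive definite. The full phase $\Phi$ is stationary at these points by (8) and (11). The complement of their neighbourhoods contributes an exponentially smaller amount, as in (12). Laplace's method for a complex phase [12] therefore gives the Gaussian approximation with relative error $O(1/\lambda)$.

To evaluate it, we first integrate over $\mathbf r$:

$$\int d^2r\,e^{-\lambda\Phi}=\frac{i\pi}{\lambda(z-\bar z')}\exp\Big[-\lambda S\Big(\frac{z+\bar z'}2,\frac{z-\bar z'}{2i}\Big)\Big].$$

The change from $(z,\bar z')$ to $(x,y)$ has a Jacobian of modulus 2. The remaining Gaussian integral thus has modulus $4\pi/(\lambda\sqrt{-\det S''})$, where $S''$ is the Hessian. Its determinant is negative because $S$ is convex along the contour and $\nabla^2S<0$. The overall phase is fixed by positivity, since each local contribution is an integral of a squared modulus.

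At the saddles $g_0=1$ and $\mathbf g=\mathbf p$, so

$$(w_0,w_1)=\frac{2\pi^2}{\lambda^2}e^{-\lambda S_*}\sum_j\frac{(1,|\mathbf p|^2)}{y\sqrt{-\det S''}}\bigg|_{z_j}\,[1+O(1/\lambda)]. \tag{20}$$

The integral (7) is dominated by $u=1$, and we find

$$P=\frac\alpha4\sqrt{\frac\pi{\zeta S_*}}\;e^{-\zeta S_*}\sum_j\frac{2+|\mathbf p|^2}{y\sqrt{-\det S''}}\bigg|_{z_j}\,[1+O(1/\zeta)]. \tag{21}$$

In this case $\Gamma=S_*$, and (4) is a true limit.

### 2.4 Pair production in the hyperbolic secant pulse

We now verify these assumptions for the hs envelope. Let $\Delta>\sqrt3$, which includes all $N\ge0.56$, and

$$0<y<y_0\equiv\Delta\arccos\frac2{\sqrt{1+\Delta^2}} .$$

There are no poles in this strip. In (10) put $\beta=(s+s')/2\Delta$ and $\theta=(s-s')/2\Delta$. With $f_1=f(x+is)$ and $f_2=f(x+is')$, the integrand is $\xi^2[(f_1-f_2)^2-4f_1f_2\sinh^2(\Delta\theta)]$. The addition formulas give

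$$v\equiv f_1f_2=\frac1{\sinh^2(x/\Delta+i\beta)+\cos^2\theta},\qquad (f_1-f_2)^2=-4\sin^2\theta\,(v-v^2\cos^2\theta).$$

Therefore

$$S=2y-\frac{\xi^2}y\iint ds\,ds'\,(h_1v-h_2v^2),\qquad h_1=\sinh^2(\Delta\theta)+\sin^2\theta,\quad h_2=\sin^2\theta\cos^2\theta. \tag{22}$$

At $x=0$ we have $v=v_0=1/(\cos^2\theta-\sin^2\beta)\ge1$. We use three elementary estimates:

- $|v|\le v_0/\cosh^2(x/\Delta)$, because $|\cosh(X+iY)|\ge\cosh X\cos Y$.
- $v_0\cos^2\theta\le\sec^2(y/\Delta)$, because $|\beta|+|\theta|\le y/\Delta$ implies $|\sin\beta|\le\sin(y/\Delta)\cos\theta$.
- ${\rm Re}(1-t^2)\le4\,{\rm Re}(1-t)$ for complex $|t|\le1$.

Together with $h_1\ge(1+\Delta^2)\sin^2\theta$, they give

$$\begin{aligned}{\rm Re}\,[h_1(v_0-v)-h_2(v_0^2-v^2)]&\ge v_0(h_1-4h_2v_0)\,{\rm Re}(1-v/v_0)\\&\ge\sin^2\theta\,\Big[1+\Delta^2-4\sec^2\frac y\Delta\Big]\tanh^2\frac x\Delta .\end{aligned}$$

Integrating with $|\sin\theta|\ge2|\theta|/\pi$, we obtain

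$$S(x,y)-S(0,y)\ge\frac{8\xi^2y^3}{3\pi^2\Delta^2}\Big[1+\Delta^2-4\sec^2\frac y\Delta\Big]\tanh^2\frac x\Delta. \tag{23}$$

The bracket is positive for $y<y_0$. On each such horizontal line the pulse centre is thus the unique minimum, with $S_{xx}>0$. By (11), $S_{yy}(0,y)<0$.

Introduce

$$F=\sec\frac y\Delta,\quad C=F\cosh y,\quad \Sigma=F\sinh y,\quad \mu=\frac1y\int_0^yC(s)\,ds,\quad B=\mu C'-FF' .$$

At $x=0$ we have $\mathbf p=\xi(\mu-C,-i\Sigma)$, so $S_y=2(1-\xi^2U)$ with

$$U(y)=\Sigma^2-(C-\mu)^2=(\mu-Fe^{-y})(Fe^y-\mu). \tag{24}$$

Since $S_{yy}<0$, the function $U$ increases strictly from zero. For every $\xi>\xi_0\equiv U(y_0)^{-1/2}$, the equation $\xi^2U(y_*)=1$ has a unique root $y_*<y_0$. The line $y=y_*$ then satisfies all assumptions of Sect. 2.3.

The restriction on $\xi$ is weak. Inserting $\sinh y/y\le\mu\le F\sinh y/y$ in (24) gives $\xi_0^2<0.02$ for $N=1$ and $\xi_0^2<10^{-6}$ for $N=2$.

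Differentiating (24) and using (11), we get

$$yS_{yy}=-4\xi^2[yB+(C-\mu)^2],\qquad yS_{xx}=4\xi^2(yB-\Sigma^2),\qquad S_{xy}=0 .$$

With all functions evaluated at $y=y_*$, Eqs. (9) and (21) now yield

$$\Gamma_{\rm hs}=2y+2\xi^2\Big(\Delta\tan\frac y\Delta-y\mu^2\Big), \tag{25}$$

$$\boxed{\ P_{\rm hs}=\frac{\alpha\,(1+2\xi^2\Sigma^2)}{16\xi^2\sqrt{(yB-\Sigma^2)\,[yB+(C-\mu)^2]}}\sqrt{\frac\pi{\zeta\Gamma_{\rm hs}}}\;e^{-\zeta\Gamma_{\rm hs}}\,[1+O(1/\zeta)]\ } \tag{26}$$

Let us compare this with the infinite wave, for which the integrand in (22) is $\sinh^2(\Delta\theta)$. At the pulse centre the difference of the two integrands is

$$v_0\sin^2\theta\,\sinh^2(\Delta\theta)+v_0\sin^2\beta\,[\sinh^2(\Delta\theta)-v_0\sin^2\theta].$$

It is positive for $\theta\ne0$, since $v_0\le F^2<\Delta^2$. Thus, for every $\xi>\xi_0$,

$$\Gamma_{\rm hs}<\Gamma_{\rm IPA}\equiv\max_{y>0}\Big[2y(1+\xi^2)-2\xi^2\frac{\sinh^2y}y\Big]. \tag{27}$$

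The IPA rate [2] is a sum of squared Bessel functions $J_n$, $J_{n\pm1}$ of argument $2\lambda\xi r$, where $n=\lambda(1+\xi^2+r^2)$ and $\lambda=\zeta u$. The bound $|J_n(t)|\le e^{t\sinh y-ny}$ shows that it is at most a power of $\zeta$ times $e^{-\zeta\Gamma_{\rm IPA}}$. The enhancement over the IPA found in [3] for weak fields therefore persists at all larger intensities, and grows exponentially with $\zeta$.

### 2.5 Pair production at small field intensity

Return to a general pulse $\mathbf a=\xi\hat{\mathbf a}$, and suppose its lowest pole has height $y_p$. On any horizontal line below that pole, $S=2y+O(\xi^2)$. Eq. (16) gives $\liminf_{\xi\to0}\Gamma\ge2y_p$.

For the opposite bound, take a path that rises vertically to within a small distance $\delta$ of the pole. It then follows the circle of radius $\delta$ and enters the pole along a ray on which ${\rm Im}\int\hat{\mathbf a}^2d\phi\to-\infty$. Such a ray exists because $\hat{\mathbf a}^2$ has a pole of order at least two. By (8) with $\mathbf r=0$, we have $S\le2y_p+2\delta+O(\xi^2)$ on this path at fixed $\delta$. Eq. (17) then gives

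$$\lim_{\xi\to0}\Gamma=2y_p,\qquad\text{so that}\qquad\Gamma_{\rm hs}\to\pi\Delta,\quad\Gamma_{\rm sF}\to2\pi b. \tag{28}$$

These are the decay rates of the squared Fourier transforms of the envelopes. Eq. (16) thus contains the weak-field mechanism of [3] as a limit.

### 2.6 Pair production at large field intensity

The function $\mathcal E/\xi^2$ does not depend on $\xi$ and is even in $y$. On the line $y=1/E$ we therefore have $\mathcal E\le E^2[1+O(\xi^{-2})]$, uniformly in $x$. Combining (16) and (19) gives

$$\Gamma=\frac4{3E}\,[1-O(\xi^{-2})], \tag{29}$$

so the constant in (19) is sharp.

For the field (1), $E=\xi\max\sqrt{f^2+f'^2}$. The leading exponent in (3) is thus correct only if this maximum equals one. For the sF envelope with $\Delta\ge b$, we have $f(\Delta)>1/2$ and $|f'(\Delta)|\ge1/(4b)$. Eq. (19) gives, at every $\xi$,

$$\Gamma_{\rm sF}<\frac4{3\xi}\,\frac{4b}{\sqrt{1+4b^2}}. \tag{30}$$

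For $b<1/\sqrt{12}$ the pulse edges reduce even the leading exponent, by a factor that stays away from one as $\xi\to\infty$. At the ratio $b/\Delta=0.1$ used in [3], this covers $N\le0.9$.

For the hs envelope we first show that (26) holds with relative error $O(\xi/\zeta)$, uniformly for $1\ll\xi\le\zeta^{1-\varepsilon}$ at fixed $\Delta$ and $\varepsilon>0$. In Sect. 2.3 substitute $x'=x+t/\xi$ and $\mathbf r=\mathbf m(z)+\boldsymbol\rho$. Since $\xi y_*$ is smooth in $1/\xi$ and tends to one, the functions $\xi\Phi$, $g_0$ and $\mathbf g$ are smooth in $(x,t,\boldsymbol\rho,1/\xi)$ near the origin.

For small $x$ and $x'$ we have $|\mathbf m(z)-\mathbf m(z')|\ge|t|/2$. With (23), this gives

$$\xi({\rm Re}\,\Phi-\Gamma_{\rm hs})\ge{\rm const}\cdot(x^2+t^2+\rho^2).$$

For all other $x$ and $x'$, Eq. (23) bounds the left side below by a positive constant. Laplace's method is therefore uniform in a fixed ball, with large parameter $\lambda/\xi$. The relative contribution from outside the ball is at most a polynomial in $\xi$ and $\lambda$ times $e^{-{\rm const}\cdot\lambda/\xi}$, which is negligible in the stated range.

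Put $\kappa=\Delta^{-2}$. Expansion at small $y$ gives

$$U=y^2+\tfrac19(2+7\kappa-\kappa^2)y^4+O(y^6),\qquad yB-\Sigma^2=\tfrac13\kappa(1-\kappa)y^4+O(y^6).$$

Hence

$$\Gamma_{\rm hs}=\frac4{3\xi}\Big[1-\frac{2+7\kappa-\kappa^2}{30\xi^2}+O(\xi^{-4})\Big],\qquad P_{\rm hs}\simeq\frac{9\sqrt\pi\,\alpha\Delta\,\xi^{3/2}}{32\sqrt{\zeta(1-\kappa)}}\,e^{-\zeta\Gamma_{\rm hs}}, \tag{31}$$

where $\simeq$ denotes a relative error $O(\xi^{-2})+O(\xi/\zeta)$. As a check, integrating the constant-field rate $\frac3{16}\sqrt{3/2}\,\alpha|\mathbf a'|\,e^{-4\zeta/(3|\mathbf a'|)}$ over $\phi$ gives the same prefactor.

The ratio to the envelope-independent result (3) is

$$\frac{P_{\rm hs}}{P_0}\simeq\sqrt{\frac{3\pi\xi}{8\zeta(1-\kappa)}}\;\exp\Big[\frac{2\kappa(7-\kappa)}{45}\frac\zeta{\xi^3}+O\Big(\frac\zeta{\xi^5}\Big)\Big]. \tag{32}$$

For $\zeta\ll\xi^3$, Eq. (3) is too large, because only a small part of the pulse produces pairs, as the LCFA also predicts. For $\zeta\to\infty$ at fixed $\xi$, it is exponentially too small.

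## 3 Compton scattering in a short pulse

Let an electron of momentum $p$ emit a photon with light-front fraction $q$. Put

$$\eta=\frac{k\cdot p}{M_e^2},\qquad\lambda=\frac q{2\eta(1-q)},\qquad h=1+\frac{q^2}{2(1-q)} .$$

The unpolarized, angle-integrated spectrum is

$$\frac{dP_C}{dq}=\frac{\alpha\lambda}{2\pi^2\eta}\,\big[(h-1)\,w_0(\lambda)+h\,w_1(\lambda)\big]. \tag{33}$$

This is Eq. (36) of [6], summed over polarizations and with the transverse integral restored.

Ref. [3] uses a partially integrated spectrum at fixed angle to isolate multi-photon emission. We consider its angle-integrated analogue $\tilde P_C(\lambda)=\int_{q(\lambda)}^1dP_C$ at fixed $\eta$. For $\lambda\ge1$, the weights of $w_0$ and $w_1$ in this integral are bounded above and below by powers of $\lambda$. Thus (12) bounds $\tilde P_C$, while decay of $\tilde P_C$ at a rate greater than $c_1$ implies (13). These were the only two facts about the probability used in Sect. 2.1, so

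$$\liminf_{\lambda\to\infty}\big(-\lambda^{-1}\ln\tilde P_C\big)=\Gamma<\frac4{3E}. \tag{34}$$

The hard-photon tail of every pulse therefore has a smaller exponent than the constant-field tail $\exp\{-2q/[3\eta E(1-q)]\}$ at its peak strength. Under the assumptions of Sect. 2.3, inserting (20) in (33) also gives the prefactor.

## 4 Summary

The exponent of subthreshold pair production and of hard-photon emission is the mountain-pass value (16), at any intensity. It lies strictly below the constant-field exponent at the peak strength, and this bound is sharp. For the hs pulse, Eq. (26) describes the multi-photon, intermediate and tunnelling regimes together. It replaces (3) and shows that the envelope dependence survives at large $\xi$. For steep sF pulses, the envelope changes the leading exponent itself.

These results are asymptotic in $\zeta$, and the error constants are not uniform in the pulse duration. In general $\Gamma$ is a lower limit; we have shown it to be a true limit under the assumptions of Sect. 2.3. The comparison (27) with the infinite circular wave is proved here only for the hs envelope.
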